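\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title[Optimal Partitions]{Optimal Riesz Partitions and Pavings are Syndetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Paulsen's theorem that a partition of a
group-invariant Bessel sequence into finitely many Riesz basic sequences can
be replaced by one with syndetic index sets, without increasing the number of
sets. The point is that a partition with as few sets as possible is already
syndetic. The same argument gives his theorems on Fourier frames and on
pavings in the von~Neumann algebra of a discrete group.
\end{abstract}

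\maketitle

\section{Introduction}

A subset $S$ of a group $G$ is {\bf syndetic} if $G=F^{-1}S$ for some finite
set $F\subseteq G.$ Lawton \cite{La} showed that the Fourier frame of a subset
of the circle is a finite union of Riesz basic sequences exactly when it has a
Riesz basic subsequence with a syndetic index set. His proof passes to a limit
of translates of a piecewise syndetic set, which he obtains from
\cite[Theorem~1.23]{Fu}. Paulsen \cite{Pa} proved, for every countable group,
that all the sets in the partition can be made syndetic with no increase in
their number. His proof uses the minimal ideal of the semigroup $\beta G,$ a
completely positive map on $B(\ell^2(G))$ and Choi's theory of multiplicative
domains. One could instead extend Lawton's dynamical approach to partitions,
using the existence of minimal subshifts and the uniform recurrence of their
points. More recently, Bownik and Londner \cite{BL} used the solution of the
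Kadison--Singer problem \cite{MSS} to produce a syndetic Riesz basic
subsequence with explicit gaps. That result does not compare the sizes of
partitions.

In this note we prove Paulsen's theorems using only a diagonal subsequence and
the choice of a least integer. Suppose that $K$ is the least number of sets
needed to partition $G,$ with the lower Riesz bound held fixed. Then some
finite set $F$ already needs $K$ sets, and so does each translate $Fx.$ Hence
every set in a $K$-set partition meets every $Fx,$ which says that it is
syndetic. This is the whole argument. Besides the paving theorem
(Theorem~\ref{pavingthm}), it gives the two results below, which contain
Theorems~1.1 and~1.2 of \cite{Pa}.

\begin{thm}\label{thm1}
Suppose that $\{f_g\}_{g\in G}$ is a Bessel sequence indexed by a countable
group $G,$ and that $\langle f_g,f_h\rangle$ depends only on $gh^{-1}.$ Let
$A_1,\dots,A_L$ be a partition of $G$ for which each $\{f_g\}_{g\in A_l}$ is a
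Riesz basic sequence. Then there is a partition of $G$ into syndetic sets
$S_1,\dots,S_K,$ with $K\le L,$ for which each $\{f_g\}_{g\in S_k}$ is a Riesz
basic sequence. If $L$ is as small as possible, then $A_1,\dots,A_L$ are
themselves syndetic.
\end{thm}

For a set $A\subseteq[0,1]^N$ of positive Lebesgue measure, the {\em Fourier
frame} for $L^2(A)$ consists of the functions
$f_n(t)=e^{2\pi i n\cdot t}\chi_A(t),$ $n\in\bb Z^N.$

\begin{thm}\label{thm2}
If the Fourier frame for $L^2(A)$ has a partition into $L$ Riesz basic
sequences, then it has a partition into at most $L$ Riesz basic sequences
whose index sets are syndetic in $\bb Z^N.$ In a partition with the fewest
possible Riesz basic sequences, every index set is syndetic.
\end{thm}

The ingredients are classical. Lemma~\ref{compact} is the compactness
principle of de~Bruijn and Erd\H{o}s \cite{BE}; a version for partitions
appears in frame theory as \cite[Proposition~2.1]{CCLV}. Discarding a set that
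is not syndetic is the step in the usual inductive proof of Brown's lemma
\cite{Br}, that every finite partition of $\bb N$ has a piecewise syndetic
member. That a lower Riesz bound can be checked on finite sets and survives
translation is the basis of \cite[Lemma~2.1]{La}. What we add is the
observation that minimizing the number of sets makes them all syndetic at
once, which we have not found in the literature on this problem.

\section{Proofs of the Main Results}

Throughout, $G$ is a countable group. Call a family $\cl F$ of subsets of $G$
{\bf admissible} if
\begin{itemize}
\item[(a)] a set belongs to $\cl F$ if and only if all its finite subsets do;
\item[(b)] $Ax\in\cl F$ whenever $A\in\cl F$ and $x\in G.$
\end{itemize}
By (a), subsets of members of $\cl F$ are members of $\cl F.$ So a union of
$r$ members can always be rewritten as a disjoint union of $r$ members, some
perhaps empty.

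\begin{lemma}\label{compact}
Let $\cl F$ be admissible and let $r\ge1.$ If every finite subset of $G$ is a
union of $r$ members of $\cl F,$ then so is $G.$
\end{lemma}
\begin{proof}
Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $G.$ Choose
maps $c_n:G\to\{1,\dots,r\}$ such that $F_n\cap c_n^{-1}(j)\in\cl F$ for all
$j.$ By diagonalization, a subsequence of $(c_n)$ is eventually constant at
each point of $G;$ let $c$ be its limit. Any finite subset of $c^{-1}(j)$ is
contained in $F_n\cap c_n^{-1}(j)$ for some $n,$ and so belongs to $\cl F.$ By
(a), $c^{-1}(j)\in\cl F$ for $1\le j\le r.$
\end{proof}

\begin{lemma}\label{key}
Let $\cl F$ be admissible, and let $S_1,\dots,S_K$ be a partition of $G$ into
members of $\cl F$ with $K$ as small as possible. Then every $S_k$ is
syndetic.
\end{lemma}
\begin{proof}
If $K=1,$ then $S_1=G.$ Otherwise, by Lemma~\ref{compact}, some finite set
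$F\subseteq G$ is not a union of $K-1$ members of $\cl F.$ Fix $k$ and
$x\in G.$ If $Fx$ were disjoint from $S_k,$ then
\[ F=\bigcup_{j\ne k}\bigl(F\cap S_jx^{-1}\bigr) \]
would be such a union, by (a) and (b). So $Fx$ meets $S_k,$ that is,
$x\in F^{-1}S_k.$ Thus $G=F^{-1}S_k.$
\end{proof}

It remains to check that the conditions of interest define admissible
families. We take paving first. Let $\{e_g\}_{g\in G}$ be the standard basis
of $\ell^2(G),$ let $\lambda(g)e_h=e_{gh},$ and let
$VN(G)=\lambda(G)^{\prime\prime}.$ Write $P_A$ for the orthogonal projection
onto $\ell^2(A).$ The case $C=\epsilon\|X\|$ of the next result contains
\cite[Theorem~2.3]{Pa}.

\begin{thm}\label{pavingthm}
Let $X\in VN(G)$ and $C\ge0.$ Suppose that $A_1,\dots,A_L$ is a partition of
$G$ with $\|P_{A_l}XP_{A_l}\|\le C$ for all $l.$ Then there is a partition of
$G$ into syndetic sets $S_1,\dots,S_K,$ with $K\le L$ and
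$\|P_{S_k}XP_{S_k}\|\le C$ for all $k.$
\end{thm}
\begin{proof}
Let $\cl F=\{A\subseteq G:\|P_AXP_A\|\le C\}.$ Since finitely supported
vectors are dense, $\|P_AXP_A\|$ is the supremum of $\|P_FXP_F\|$ over finite
$F\subseteq A.$ This gives (a). The unitary $U_x:e_h\mapsto e_{hx}$ commutes
with $\lambda(G),$ and hence with $X.$ Therefore
$P_{Ax}XP_{Ax}=U_x(P_AXP_A)U_x^*,$ which gives (b). Take a partition of $G$
into as few members of $\cl F$ as possible. It has at most $L$ sets, and they
are syndetic by Lemma~\ref{key}.
\end{proof}

We turn to Bessel sequences. In what follows, $(a_g)$ ranges over finitely
supported families of scalars. The Bessel condition is equivalent to an upper
bound $\|\sum a_gf_g\|^2\le B\sum|a_g|^2.$ A subfamily $\{f_g\}_{g\in A}$ is
therefore a Riesz basic sequence exactly when, for some $\delta>0,$
\begin{equation}\label{lower}
\delta\sum_{g\in A}|a_g|^2\le\Bigl\|\sum_{g\in A}a_gf_g\Bigr\|^2
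\qquad\text{for all }(a_g).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $\delta>0$ such that \eqref{lower} holds for each of $A_1,\dots,A_L,$ and
let $\cl F$ consist of all sets $A$ satisfying \eqref{lower} with this
$\delta.$ Property (a) holds because the sums are finite. Since
$(gx)(hx)^{-1}=gh^{-1},$ we have
$\langle f_{gx},f_{hx}\rangle=\langle f_g,f_h\rangle.$ Hence
$\|\sum a_gf_{gx}\|=\|\sum a_gf_g\|,$ which gives (b).

Take a partition $S_1,\dots,S_K$ of $G$ into as few members of $\cl F$ as
possible. Then $K\le L,$ each $\{f_g\}_{g\in S_k}$ is a Riesz basic sequence,
and each $S_k$ is syndetic by Lemma~\ref{key}. If $L$ was as small as
possible, then $K=L,$ and the lemma applies to $A_1,\dots,A_L$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The Fourier frame is the image of an orthonormal basis of $L^2([0,1]^N)$ under
an orthogonal projection, so it is a Bessel sequence. Also,
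$\langle f_n,f_m\rangle=\int_Ae^{2\pi i(n-m)\cdot t}\,dt$ depends only on
$n-m.$ Thus Theorem~\ref{thm1} applies with $G=\bb Z^N.$
\end{proof}

\begin{remark}
No constants are lost: the sets $S_k$ satisfy \eqref{lower} with the same
$\delta$ as the sets $A_l.$ Moreover, the set $F$ in the proof of
Lemma~\ref{key} depends only on $\cl F,$ so one finite set witnesses the
syndeticity of every member of every optimal partition into members of
$\cl F.$ The argument gives no estimate for the size of $F.$ For explicit gap
bounds on a single Riesz basic subsequence, see \cite{BL}.
\end{remark}

\begin{remark}
Countability was used only for the diagonal argument in Lemma~\ref{compact}.
For an arbitrary group, index the maps $c_n$ by the finite subsets of $G$ and
take a convergent subnet in the compact space $\{1,\dots,r\}^G.$ Thus
Theorems~\ref{thm1} and~\ref{pavingthm} hold for all discrete groups.
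\end{remark}

\end{document}
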